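\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\maj}{maj}

\title{Triangles and commutation classes in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55}
\keywords{commutation class, Coxeter group, freely braided element, inversion set}

\begin{document}

\begin{abstract}
Green and Losonczy embedded the set of commutation classes of an element $w$ of a simply laced Coxeter group in a cube of dimension $N(w)$, and proved that the embedding is onto exactly when $w$ is freely braided. We determine the image for every element of every Coxeter group: a vertex of the cube comes from a commutation class if and only if an associated directed graph has no directed triangle. We also show that $w$ has at most $4^{R(w)}$ commutation classes, where $R(w)$ is at most the length of $w$ and, in the simply laced case, at most $N(w)$. For simply laced groups we sharpen the bound $2^{N(w)}$ to a product that is attained exactly by the maximally clustered elements.
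\end{abstract}

\maketitle

\section*{Introduction}

A reduced expression for an element $w$ of a Coxeter group lists the inversions of $w$ in some order. In a simply laced group, a long braid move reverses three consecutive inversions $\alpha,\alpha+\beta,\beta$, and the triples that can be reversed in this way are called ``contractible''. Let $N(w)$ be their number. Green and Losonczy \cite{GL1} showed that recording the direction of each contractible triple gives an injection $F_w$ from the set of commutation classes of $w$ to a cube with $2^{N(w)}$ vertices. By \cite{GL1} and \cite[Theorem 2.2.1]{GL2}, the map $F_w$ is surjective if and only if $w$ is ``freely braided'', meaning that no two contractible triples meet. Denoncourt \cite{Den} extended these results to all Coxeter groups.

Our first main result, Theorem 2.2.2, determines the image of $F_w$ with no hypothesis on the element or on the group. Each vertex of the cube orients the graph in which nonorthogonal inversions are adjacent, and we prove that the vertex lies in the image if and only if no triangle is oriented cyclically. Local descriptions of this kind were known for the longest permutation, by Ziegler's theorem on consistent sets \cite{Zie} (see also \cite{FW}), and for all permutations and affine permutations, by work of Billey, Chau and Liu \cite{BCL}, who use similar directed graphs. Our argument treats all Coxeter groups at once. It also leads to an exact count that extends the formula $2^{N(w)}$. The number of commutation classes equals the number of sets of long braid moves that can be made simultaneously if and only if $w$ has no factor equal to a longest element of type $A_3$, $B_3$ or $H_3$ (Theorem 2.3.4).

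Our second main result concerns the size of the bound. The number $N(w)$ can be far larger than the length $\ell(w)$. Meng \cite{Meng}, following Knuth \cite{Knu}, proved that a permutation has at most $3^{\ell(w)}$ commutation classes, and asked whether this bound could be combined with $2^{N(w)}$. For arbitrary Coxeter groups, the bound $\frac23\,3^{\ell(w)/2}$ was announced without proof in \cite[Theorem 2.3]{Sam}. It is not correct: the longest permutation of $13$ letters has $2752596959306389652>2\cdot3^{38}$ commutation classes \cite{KSYM}. In Theorem 3.1.3 we prove, in every Coxeter group, a bound that is at most $4^{R(w)}$. Here $R(w)$ is the rank of the linear relations among roots that long braid moves supply. It is at most $\ell(w)$, and in the simply laced case it is at most $N(w)$.

Finally, for simply laced groups we sharpen both the inequality of Green and Losonczy and its case of equality. If $d(\theta)$ contractible triples have highest root $\theta$, then $w$ has at most $\prod_\theta(1+d(\theta))$ commutation classes. Equality holds exactly when $w$ is maximally clustered in the sense of Losonczy \cite{Los} (Theorem 3.2.1).

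\section{Preliminaries}

\subsection{Words and roots}

Let $W$ be a Coxeter group with generators $s_i$ ($i\in I$) and an arbitrary Coxeter matrix $(m_{ij})$. We use \cite{BB} as a general reference. Since we study one element $w\in W$ at a time, we may take $I$ to be finite. Reduced expressions are written as words in $I$, a \emph{subword} consists of consecutive letters, and $\supp(w)$ is the set of letters in a reduced expression for $w$.

Let $V$ be the real vector space with basis $\{\alpha_i:i\in I\}$ and bilinear form $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. Let $\Phi=\Phi^+\cup\Phi^-$ be the root system. Every root $\alpha$ satisfies $(\alpha,\alpha)=2$, and its reflection is $s_\alpha v=v-(v,\alpha)\alpha$. The \emph{height} of a vector is the sum of its coordinates.

The \emph{inversion set} of $w$ is $\Phi(w)=\Phi^+\cap w\Phi^-$. A reduced expression $i_1\cdots i_n$ for $w$ orders $\Phi(w)$ as the \emph{root sequence} with $l$-th term $s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$, and we identify the expression with this sequence. (In \cite{GL1,GL2} words are read from the right, which amounts to replacing $w$ by $w^{-1}$.) A total ordering of $\Phi(w)$ is a root sequence if and only if all of its initial segments are inversion sets.

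We call $u$ a \emph{prefix} of $w$ if $\Phi(u)\subseteq\Phi(w)$, or equivalently if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. In that case
\[
D(u)=\{i\in I: u\alpha_i\in\Phi(w)\}
\]
is the set of letters that can begin a reduced expression for $u^{-1}w$. If $i,j\in D(u)$ are distinct, then $m_{ij}$ is finite, and some reduced expression for $u^{-1}w$ begins with the alternating word $(i,j)_{m_{ij}}=iji\cdots$ of length $m_{ij}$.

\subsection{Lines and braid moves}

By a \emph{plane} we mean a two-dimensional subspace of $V$ spanned by roots. A set $A\subseteq\Phi^+$ is \emph{biclosed} if each of $A$ and $\Phi^+\setminus A$ contains every root that is a nonnegative combination of two of its members. We need the following known facts.

\begin{proposition}[{\cite[Remark 3.2]{Dy1}, \cite[Lemma 4.1]{Dy2}}]\label{dyer}
\leavevmode
\begin{enumerate}
\item[(i)] For each plane $P$, the set $\Phi\cap P$ is the root system of a dihedral reflection subgroup $W_P$, with positive roots $\Phi^+\cap P$ and two simple roots.
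\item[(ii)] In $W$, and likewise in each $W_P$, the inversion sets are the finite biclosed sets.
\end{enumerate}
\end{proposition}

A plane is \emph{long} if it contains at least three positive roots. Two distinct nonorthogonal positive roots always span a long plane. A \emph{line} of $w$ is a set $L=\Phi(w)\cap P$ with $P$ long and $|L|\ge2$. Distinct lines have at most one root in common.

By Proposition \ref{dyer}, the line $L$ is the inversion set of an element of $W_P$. We call the root sequences of that element the \emph{admissible orderings} of $L$. There are two, each the reverse of the other, if $L=\Phi^+\cap P$, and otherwise there is one. Consecutive terms have the form $u\gamma$ and $us_\gamma\delta$, where $\gamma,\delta$ are the simple roots of $W_P$. Their inner product is $-(\gamma,\delta)$, so
\begin{equation}\label{pos}
\text{consecutive roots in an admissible ordering have positive inner product.}
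\end{equation}

\begin{lemma}\label{adm}
A total ordering of $\Phi(w)$ is a root sequence if and only if it induces an admissible ordering on every line.
\end{lemma}

\begin{proof}
Biclosedness can be tested one plane at a time. By Proposition \ref{dyer}, an initial segment is therefore an inversion set if and only if it meets each plane $P$ in an inversion set of $W_P$. This condition is automatic if $P$ is not long or if $|\Phi(w)\cap P|\le1$.
\end{proof}

A line of the form $\Phi^+\cap P$ is \emph{contractible} if its roots are consecutive in some root sequence for $w$. Suppose that this happens after the prefix $u$, and that the next two letters are $i$ and $j$. Then $u^{-1}P$ is spanned by $\alpha_i$ and $\alpha_j$, so no third letter occurs in the corresponding subword, which must be $(i,j)_{m_{ij}}$. Conversely, the roots of any subword $(i,j)_{m_{ij}}$ with $m_{ij}\ge3$ form a contractible line. We write $\II(w)$ for the set of contractible lines and put $N(w)=|\II(w)|$. These lines are the contractible long inversion sets of \cite{Den}, and in the simply laced case they are the contractible inversion triples of \cite{GL1}. The element $w$ is \emph{freely braided} if they are pairwise disjoint.

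A \emph{braid move} replaces a subword $(i,j)_{m_{ij}}$ by $(j,i)_{m_{ij}}$. It is \emph{short} if $m_{ij}=2$ and \emph{long} if $m_{ij}\ge 3$. The \emph{commutation classes} of $w$ are the classes of its reduced expressions under short moves, and $\CC(w)$ denotes the set of these classes.

A short move interchanges two adjacent roots whose plane is not long, so it changes the ordering of no line. Any two adjacent orthogonal roots can be interchanged by a short move, since $(u\alpha_i,us_i\alpha_j)=-(\alpha_i,\alpha_j)$. A long move reverses one contractible line and changes the ordering of no other line. By the theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB}, braid moves connect all reduced expressions for $w$. Hence a line that is not contractible has the same ordering in all root sequences for $w$.

\section{The image of the map $F_w$}

\subsection{The graphs $G_f$}

Fix $w\in W$ and a reference root sequence for $w$. A map $f\colon\II(w)\to\{0,1\}$ prescribes an admissible ordering of every line: we reverse the reference ordering on each contractible line $\Psi$ with $f(\Psi)=1$, and keep it on all other lines. For $C\in\CC(w)$, let $F_w(C)$ be the map that prescribes the orderings induced by the root sequences in $C$. We write $X(w)$ for the image of
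\[
F_w\colon\CC(w)\longrightarrow\{0,1\}^{\II(w)}.
\]
The set $X(w)$ contains the zero map, and no coordinate is constant on it. By the theorem of Matsumoto and Tits it is \emph{connected}: any two members are joined by a path in $X(w)$ that changes one coordinate at a time.

\begin{definition}
For $f\in\{0,1\}^{\II(w)}$, let $G_f$ be the directed graph on $\Phi(w)$ with an arrow $\alpha\to\beta$ whenever $\alpha\ne\beta$, $(\alpha,\beta)\ne0$, and $f$ puts $\alpha$ before $\beta$ on the line through them.
\end{definition}

The next statement is a reformulation of \cite[Proposition 3.1.5 and Theorem 4.1.1]{GL1} and their extension in \cite{Den}.

\begin{proposition}\label{acyclic}
The map $F_w$ is injective, and $f\in X(w)$ if and only if $G_f$ is acyclic. In that case the root sequences in $F_w^{-1}(f)$ are the linear extensions of $G_f$.
\end{proposition}

\begin{proof}
By \eqref{pos}, a total ordering of $\Phi(w)$ is a linear extension of $G_f$ if and only if it orders every line as $f$ prescribes. By Lemma \ref{adm}, such an ordering is a root sequence. Any two linear extensions are connected by interchanges of adjacent vertices that are not joined by an arrow, and these interchanges are short braid moves.
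\end{proof}

\subsection{First main result}

Fix any $f\in\{0,1\}^{\II(w)}$. Let $\alpha\in\Phi(w)$, and let $\xi\ne\pm\alpha$ be a root with $(\xi,\alpha)\ne0$. If $\xi$ is positive, put
\[
\sigma_\alpha(\xi)=
\begin{cases}
-1&\text{if $\xi\in\Phi(w)$ and $\xi\to\alpha$ in $G_f$,}\\
+1&\text{otherwise.}
\end{cases}
\]
If $\xi$ is negative, put $\sigma_\alpha(\xi)=-\sigma_\alpha(-\xi)$.

\begin{lemma}\label{sign}
We have $\sigma_\alpha(s_\alpha\xi)=\sigma_\alpha(\xi)$.
\end{lemma}

\begin{proof}
Let $P$ be the plane spanned by $\alpha$ and $\xi$. The roots of $\Phi(w)\cap P$ that $f$ puts before $\alpha$ form the inversion set of some $u\in W_P$, and $\alpha=u\gamma$ for a simple root $\gamma$ of $W_P$. (If $\Phi(w)\cap P=\{\alpha\}$, then $u=1$.) Thus $\sigma_\alpha(\xi)$ is the sign of the root $u^{-1}\xi$, and $\sigma_\alpha(s_\alpha\xi)$ is the sign of $u^{-1}s_\alpha\xi=s_\gamma u^{-1}\xi$. These agree, because $s_\gamma$ preserves the sign of every root in $P$ other than $\pm\gamma$.
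\end{proof}

\begin{theorem}\label{main}
Let $w$ be an element of an arbitrary Coxeter group. Then $F_w$ is a bijection from $\CC(w)$ to the set of all $f\in\{0,1\}^{\II(w)}$ such that $G_f$ has no directed triangle.
\end{theorem}

\begin{proof}
By Proposition \ref{acyclic}, we must show that if $G_f$ has no directed triangle, then it is acyclic. The hypothesis says that
\begin{equation}\label{trans}
\text{if $\alpha\to\beta\to\gamma$ and $(\alpha,\gamma)\ne0$, then $\alpha\to\gamma$.}
\end{equation}
Suppose that $G_f$ has a directed cycle. Let $k\ge4$ be the least length of one, and call the directed cycles of length $k$ \emph{minimal}. Every closed directed walk of positive length at most $k$ is a minimal cycle. Two distinct vertices of a minimal cycle that are not neighbours on it are orthogonal, since an arrow between them in either direction would give a shorter cycle.

\medskip
\noindent\textbf{Step 1:} if $\beta\to\gamma$ lies on a minimal cycle, then $(\beta,\gamma)>0$.

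Let $\alpha\to\beta\to\gamma\to\delta$ be part of the cycle, so that $(\alpha,\gamma)=(\beta,\delta)=0$. Let $\beta=\eta_0,\eta_1,\dots,\eta_p=\gamma$ be the consecutive roots from $\beta$ to $\gamma$ on their line. By \eqref{pos} we have $\eta_{j}\to\eta_{j+1}$ for each $j<p$, and it suffices to prove that $p=1$.

Suppose that $p\ge2$. In the plane of $\beta$ and $\gamma$, only multiples of $\gamma$ are orthogonal to $\alpha$, and only multiples of $\beta$ are orthogonal to $\delta$. So \eqref{trans} gives $\alpha\to\eta_1$. It also gives $\eta_j\to\delta$ for $j=p-1,\dots,1$ in turn. The path $\alpha\to\eta_1\to\delta$ now shortens the cycle, a contradiction.

\medskip
For the rest of the proof, fix a path $\alpha\to\beta\to\gamma\to\delta$ on a minimal cycle.

\medskip
\noindent\textbf{Step 2:} if a positive root $\xi$ is orthogonal to neither $\alpha$ nor $\gamma$, and $\sigma_\alpha(\xi)\ne\sigma_\gamma(\xi)$, then $(\xi,\alpha)>0$ and $(\xi,\gamma)>0$.

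Both signs are defined, because $(\alpha,\gamma)=0$ forces $\xi\ne\alpha,\gamma$. One of them is $-1$, so $\xi\in\Phi(w)$, and either $\alpha\to\xi\to\gamma$ or $\gamma\to\xi\to\alpha$. In the first case, replacing $\beta$ by $\xi$ gives a closed walk of length $k$. In the second case, $\alpha\to\beta\to\gamma\to\xi\to\alpha$ is a closed walk of length $4\le k$. In both cases the two arrows at $\xi$ lie on a minimal cycle, and Step 1 applies.

\medskip
\noindent\textbf{Step 3:} the contradiction.

Put $a=(\alpha,\beta)$ and $c=(\beta,\gamma)$, which are positive by Step 1. Consider the roots
\[
\lambda=s_\alpha\beta=\beta-a\alpha,\qquad
\mu=s_\gamma\beta=\beta-c\gamma,\qquad
\eta=-s_\alpha\mu=-s_\gamma\lambda=a\alpha+c\gamma-\beta.
\]
The inner products of $\lambda$ with $\alpha$ and $\gamma$ are $-a$ and $c$, and those of $\mu$ are $a$ and $-c$. In each case they have opposite signs. Applying Step 2 to the positive roots among $\pm\lambda$ and $\pm\mu$, we obtain $\sigma_\alpha(\lambda)=\sigma_\gamma(\lambda)$ and $\sigma_\alpha(\mu)=\sigma_\gamma(\mu)$. Together with Lemma \ref{sign}, this gives
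\begin{align*}
\sigma_\alpha(\eta)&=-\sigma_\alpha(\mu)=-\sigma_\gamma(\mu)=-\sigma_\gamma(\beta)=+1,\\
\sigma_\gamma(\eta)&=-\sigma_\gamma(\lambda)=-\sigma_\alpha(\lambda)=-\sigma_\alpha(\beta)=-1.
\end{align*}
Since $(\eta,\alpha)=a$ and $(\eta,\gamma)=c$, Step 2 shows that $-\eta$ is not a positive root. So $\eta$ is positive, and $\alpha\to\eta\to\gamma$. Replacing $\beta$ by $\eta$ gives another minimal cycle, and hence $(\eta,\delta)=0$.

On the other hand, $(\beta,\delta)=0$ and $(\gamma,\delta)>0$. Also $(\alpha,\delta)\ge0$, since this number is zero if $k>4$ and is positive by Step 1 if $k=4$. Therefore
\[
(\eta,\delta)=a(\alpha,\delta)+c(\gamma,\delta)>0,
\]
which is the required contradiction.
\end{proof}

Regard two contractible lines as adjacent if they intersect. We call the connected components of the resulting graph the \emph{components} of $\II(w)$.

\begin{corollary}\label{local}
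A map $f\colon\II(w)\to\{0,1\}$ lies in $X(w)$ if and only if, on each set of at most three pairwise intersecting contractible lines, it agrees with some member of $X(w)$. In particular, $X(w)$ is the product of its restrictions to the components of $\II(w)$.
\end{corollary}

\begin{proof}
If $f\notin X(w)$, then $G_f$ has a directed triangle. Its arrows lie on pairwise intersecting lines. Any map that agrees with $f$ on the contractible ones among these lines has the same triangle, and so is not in $X(w)$. The converse is trivial. The last assertion follows because pairwise intersecting contractible lines belong to one component.
\end{proof}

\subsection{Free sets and an exact count}

\begin{definition}
A set $\TT\subseteq\II(w)$ is \emph{free} if its members are pairwise disjoint and there is a single root sequence for $w$ in which each of them is consecutive. Let $b(w)$ be the number of free sets, including the empty set.
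\end{definition}

Let $E$ be a finite set and let $X\subseteq\{0,1\}^E$ be nonempty. A set $\TT\subseteq E$ is \emph{separated} if every map $\TT\to\{0,1\}$ extends to a member of $X$. It is \emph{cubical} if, for some $f$, the set $X$ contains every map that agrees with $f$ outside $\TT$. Such sets are often called shattered and strongly shattered, respectively. We use the following known result.

\begin{proposition}[\cite{BCDK,BR}]\label{sandwich}
The number of cubical sets is at most $|X|$, and $|X|$ is at most the number of separated sets. If either inequality is an equality, then every separated set is cubical.
\end{proposition}

\begin{lemma}\label{free}
The cubical sets for $X(w)$ are the free sets.
\end{lemma}

\begin{proof}
The members of a free set can be reversed independently by long braid moves, so a free set is cubical. Conversely, let $\TT$ be cubical, and let $Q\subseteq X(w)$ be a subcube witnessing this.

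For disjointness we argue as in \cite{Den}. Suppose that distinct $\Psi,\Psi'\in\TT$ share a root $\alpha$. Each of $\Psi\setminus\{\alpha\}$ and $\Psi'\setminus\{\alpha\}$ has $\alpha$ in its span, so there are nonorthogonal roots $\beta\in\Psi\setminus\{\alpha\}$ and $\gamma\in\Psi'\setminus\{\alpha\}$. They lie on a third line. Take a member of $Q$ and suppose, by symmetry, that it puts $\beta$ before $\gamma$. By changing only its values at $\Psi$ and $\Psi'$, we can also put $\gamma$ before $\alpha$ and $\alpha$ before $\beta$. No root sequence does this.

Now partition $\Phi(w)$ into blocks, namely the members of $\TT$ and the remaining singletons. The arrows between distinct blocks are the same in all $G_f$ with $f\in Q$, and they define a directed graph on the blocks. Suppose that this graph has a directed cycle. Choose $f\in Q$ so that, in each block on the cycle, the root at which the cycle enters is no later than the root at which it leaves. By \eqref{pos}, the cycle lifts to a directed cycle of $G_f$, which is impossible. So the blocks can be ordered compatibly with the arrows. Ordering each block as some $f\in Q$ prescribes gives a linear extension of $G_f$ in which all blocks are consecutive.
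\end{proof}

This recovers the theorem of \cite{GL2,Den}. If $F_w$ is surjective, then $\II(w)$ is cubical, so $w$ is freely braided. The converse follows from Corollary \ref{local}. In this situation $b(w)=2^{N(w)}$.

\begin{theorem}\label{exact}
Every $w\in W$ satisfies $|\CC(w)|\ge b(w)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $|\CC(w)|=b(w)$;
\item[(ii)] $X(w)$ contains every map that, on each set of at most two contractible lines, agrees with some member of $X(w)$;
\item[(iii)] no reduced expression for $w$ has a subword representing the longest element of a standard parabolic subgroup of type $A_3$, $B_3$ or $H_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality follows from Proposition \ref{sandwich} and Lemma \ref{free}.

(i) $\Rightarrow$ (iii). Suppose that such a subword follows the prefix $u$. Call its letters $i,j,k$, where $m_{ik}=2$. We may rewrite the subword so that it begins with any one of $j$, $ik$, $(i,j)_{m_{ij}}$ and $(k,j)_{m_{kj}}$. These choices realize all four positions of $u\alpha_j$ relative to $u\alpha_i$ and to $u\alpha_k$. So the line through $u\alpha_i,u\alpha_j$ and the line through $u\alpha_j,u\alpha_k$ form a separated pair of contractible lines. They intersect, so the pair is not cubical, and (i) fails by Proposition \ref{sandwich}.

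(iii) $\Rightarrow$ (ii). Suppose that $f$ is a counterexample to (ii). By Theorem \ref{main}, $G_f$ has a triangle $\alpha\to\beta\to\gamma\to\alpha$. Any two of its arrows are realized by a root sequence, so each of the orders $\alpha\beta\gamma$, $\beta\gamma\alpha$ and $\gamma\alpha\beta$ occurs. Hence each subset of $\{\alpha,\beta,\gamma\}$ has the form $\{\alpha,\beta,\gamma\}\cap\Phi(v)$ for a prefix $v$ of $w$.

The linear functional sending $\xi$ to the height of $v^{-1}\xi$ is negative on $\Phi(v)$ and positive on all other positive roots. We thus have eight functionals that are positive on $\Phi^+\setminus\Phi(w)$ and take all eight sign patterns on $\alpha,\beta,\gamma$. In particular, these three roots are linearly independent. A convex subset of $\mathbb R^3$ meeting every open orthant contains the origin, so some convex combination $x$ of the functionals vanishes on $\alpha,\beta,\gamma$.

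The sets $\{\xi\in\Phi^+:x(\xi)<0\}$ and $\{\xi\in\Phi^+:x(\xi)\le0\}$ are biclosed and contained in $\Phi(w)$. They therefore equal $\Phi(u)$ and $\Phi(u')$, where $u$ is a prefix of $u'$ and $u'$ is a prefix of $w$. The functional $x\circ u$ is nonnegative on $\Phi^+$, and the positive roots on which it vanishes form the set $u^{-1}(\Phi(u')\setminus\Phi(u))=\Phi(u^{-1}u')$. Hence $u^{-1}u'$ is the longest element of a finite parabolic subgroup $W_J$, where $J=\{j:x(u\alpha_j)=0\}$. The roots $u^{-1}\alpha$, $u^{-1}\beta$, $u^{-1}\gamma$ of $W_J$ are independent and pairwise nonorthogonal, so $J$ has a connected subset of size three. This subset has type $A_3$, $B_3$ or $H_3$, and its longest element is a prefix of $u^{-1}u'$. So (iii) fails.

(ii) $\Rightarrow$ (i). We use a standard argument from the theory of median graphs. On any two coordinates, the coordinatewise majority $\maj(f,g,h)$ agrees with one of $f,g,h$. So $X(w)$ is closed under $\maj$.

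For $f\in X(w)$, let $E(f)$ be the set of $\Psi$ such that $f(\Psi)=1$ and changing this one value to $0$ gives a member of $X(w)$. Change the values of $f$ to $0$ on any subset of $E(f)$. On any two coordinates, the result agrees with $f$, with one of the members just mentioned, or with the zero map. By (ii), the set $E(f)$ is therefore cubical. It remains to show that $E(f)\ne E(g)$ for distinct $f,g\in X(w)$.

Put $h=\maj(f,g,0)$. We may assume that $h\ne f$. Take a path from $f$ to $h$ in $X(w)$, and replace each of its terms $y$ by $\maj(y,f,h)$. The new terms lie in $X(w)$, lie coordinatewise between $h$ and $f$, and change in at most one coordinate at a time. The first one different from $f$ exhibits some $\Psi\in E(f)$ with $h(\Psi)=0$. Then $g(\Psi)=0$, so $\Psi\notin E(g)$.
\end{proof}

In particular, the number three in Corollary \ref{local} cannot be lowered.

\section{Upper bounds for the number of commutation classes}

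This section proves two bounds, the first for all Coxeter groups and the second for simply laced ones.

\subsection{Second main result}

\begin{definition}
Let $\KK\subseteq\II(w)$. Let $M(\KK)$ be the number of roots that are \emph{interior} to some member of $\KK$, that is, neither first nor last in its admissible orderings. Let $R(\KK)$ be the dimension of the subspace of $\mathbb R^{\Phi(w)}$ spanned by the vectors $(c_\beta)$ that are supported on a single member of $\KK$ and satisfy $\sum_\beta c_\beta\beta=0$. Put $R(w)=R(\II(w))$.
\end{definition}

Distinct components involve disjoint sets of roots, so $R(w)$ is the sum of the $R(\KK)$ over the components $\KK$. In the simply laced case each contractible line contributes one relation, so $R(w)\le N(w)$.

\begin{lemma}\label{rank}
We have $M(\KK)\le R(\KK)$ and $R(w)\le\ell(w)-|\supp(w)|$.
\end{lemma}

\begin{proof}
Let $\theta$ be interior to a contractible line with $m$ roots and with ends $\gamma,\delta$. Then $\theta=a\gamma+b\delta$, where $a$ and $b$ have the form $\sin(p\pi/m)/\sin(\pi/m)$ with $0<p<m$. So $a,b\ge1$, and $\theta$ is higher than $\gamma$ and $\delta$. Choose one such relation for each $\theta$ counted by $M(\KK)$. These relations are triangular with respect to height, and hence independent.

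The span of $\Phi(w)$ has dimension $|\supp(w)|$, so the space of all linear relations among its $\ell(w)$ members has dimension $\ell(w)-|\supp(w)|$.
\end{proof}

The next proof encodes a class by the answers to a sequence of questions. Its key point is that each root is charged at most once. This is in the spirit of Knuth's count of cutpaths \cite{Knu}.

\begin{theorem}\label{binomial}
Let $w$ be an element of an arbitrary Coxeter group. Then
\[
|\CC(w)|\le\prod_{\KK}\binom{R(\KK)+M(\KK)}{M(\KK)}\le4^{R(w)}\le4^{\ell(w)-|\supp(w)|},
\]
where $\KK$ runs over the components of $\II(w)$.
\end{theorem}

\begin{proof}
The last two inequalities follow from Lemma \ref{rank}. Fix a component $\KK$, put $R=R(\KK)$ and $M=M(\KK)$, and let $\FF$ be the set of classes $C$ such that $F_w(C)$ vanishes outside $\KK$. By Corollary \ref{local}, it suffices to prove that $|\FF|\le\binom{R+M}{M}$.

\medskip
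\noindent\textbf{Step 1:} the questions.

Fix a total ordering of $I$. Given $C\in\FF$, start with the empty word $\mathbf u$ and the empty set $J$ of letters. Write $u$ for the element that $\mathbf u$ represents. While $u\ne w$, take the least $i\in D(u)\setminus J$ and ask whether some word in $C$ begins with $\mathbf ui$. If the answer is no, add $i$ to $J$. If it is yes, append $i$ to $\mathbf u$ and remove from $J$ every $j$ with $m_{ij}\ge3$.

Throughout, some word in $C$ begins with $\mathbf u$, we have $J\subseteq D(u)$, and no word in $C$ begins with $\mathbf uj$ for $j\in J$. Indeed, if $j$ stays in $J$ when $i$ is appended, then $us_i\alpha_j=u\alpha_j$, and $\mathbf uij$ differs from $\mathbf uji$ by a short move. These properties show that $D(u)\setminus J$ is nonempty while $u\ne w$. So the procedure ends with a word $\mathbf u\in C$, and then $J\subseteq D(w)=\emptyset$. The answers given so far determine $\mathbf u$, $J$ and the next question, and the complete list of answers determines $C$.

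\medskip
\noindent\textbf{Step 2:} negative answers give distinct interior roots.

Suppose that the question about $j$ is answered negatively at the prefix $u$, and put $\alpha=u\alpha_j$. The letter $j$ next leaves $J$ when some $i$ with $m_{ij}\ge3$ is appended, say to the prefix $v$. The letters appended in between commute with $j$, so $v\alpha_j=\alpha$. Since $i,j\in D(v)$, the roots $\beta=v\alpha_i$ and $\alpha$ are the ends of a contractible line $\Psi$ that is disjoint from $\Phi(v)$, and hence from $\Phi(u)$. The class $C$ orders $\Psi$ from $\beta$ to $\alpha$. We attach to this answer the line $\Psi$ and its interior root
\[
\theta=vs_i\alpha_j=\alpha+c\beta,\qquad c=2\cos(\pi/m_{ij})>0.
\]

We claim that distinct negative answers for $C$ give distinct roots $\theta$. This is clear for two letters that leave $J$ at the same time. Otherwise, suppose that the same root arises later as $\theta=\alpha'+c'\beta'$. The roots $\alpha'$ and $\beta'$ lie in $\Phi(w)\setminus\Phi(vs_i)$, so $(vs_i)^{-1}$ sends them to distinct positive roots. But it sends $\theta$ to $\alpha_j$, and a simple root is not a positive combination of two distinct positive roots. This proves the claim.

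\medskip
\noindent\textbf{Step 3:} counting.

Call a question put to $C$ \emph{open} if some $C'\in\FF$ gives the same answers to all earlier questions and the opposite answer to this one. Let $\alpha=u\alpha_j$ be the root concerned, and let $\Psi$ be the line attached to whichever of the two answers is negative. The class answering no puts $\alpha$ last in $\Psi$. The class answering yes puts $\alpha$ first, because $\Psi$ is disjoint from $\Phi(u)$. Two members of $\FF$ thus differ on $\Psi$, so $\Psi\in\KK$.

By Step 2, the class $C$ answers no to at most $M$ open questions. For each open question that it answers yes, choose a relation supported on $\Psi$ with nonzero coefficient at $\alpha$. Such a relation exists because the other roots of $\Psi$ span its plane. In the root sequence produced for $C$, the root $\alpha$ is the earliest root in the support of this relation. Distinct positive answers concern distinct roots, so the chosen relations are independent. Hence $C$ answers yes to at most $R$ open questions.

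Encode $C$ by the list of its answers to open questions. For two distinct classes in $\FF$, the first question on which they disagree is open, and the same earlier questions are open for both. So neither code is an initial segment of the other. Extend each code in any way to a list with exactly $R$ positive and $M$ negative answers. The extended lists are distinct, which proves that $|\FF|\le\binom{R+M}{M}$.
\end{proof}

\subsection{Maximally clustered elements}

Assume now that $W$ is simply laced. A contractible line is then a triple $\{\alpha,\alpha+\beta,\beta\}$ with $(\alpha,\beta)=-1$, and $\alpha+\beta$ is its \emph{highest root}. If two roots of such a triple have positive inner product, then one of them is the highest root. If they have negative inner product, then their sum is.

Let $d(\theta)$ be the number of contractible triples of $w$ with highest root $\theta$, so that $\sum_\theta d(\theta)=N(w)$. Following \cite{Los}, we call $w$ \emph{maximally clustered} if intersecting contractible triples always have the same highest root. The reduced expressions of these elements are described in \cite{Los}.

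\begin{theorem}\label{product}
If $W$ is simply laced and $w\in W$, then
\[
|\CC(w)|\le\prod_{\theta\in\Phi(w)}\bigl(1+d(\theta)\bigr)\le2^{N(w)}.
\]
The first inequality is an equality if and only if $w$ is maximally clustered.
\end{theorem}

\begin{proof}
The second inequality holds because $1+d\le2^d$. List the roots with $d(\theta)>0$ as $\theta_1,\dots,\theta_n$, in weakly increasing order of height. Let $\II_p$ be the set of contractible triples with highest root $\theta_p$, and let $X_p$ be the restriction of $X(w)$ to $\II_1\cup\dots\cup\II_p$. Call a line \emph{$p$-early} if it is not contractible or belongs to some $\II_q$ with $q<p$. A member $g$ of $X_{p-1}$ determines the ordering of every $p$-early line. Let $Y(g)\subseteq\{0,1\}^{\II_p}$ be the set of ways to extend $g$ to a member of $X_p$.

Let $\{\alpha,\theta_p,\beta\}$ and $\{\alpha',\theta_p,\beta'\}$ be distinct members of $\II_p$. Since $(\alpha+\beta,\alpha')=1$, we may assume that $(\alpha,\alpha')>0$. Both $\alpha$ and $\alpha'$ are lower than $\theta_p$, so their line is $p$-early. Suppose that $g$ puts $\alpha$ before $\alpha'$, the other case being symmetric. Then no member of $Y(g)$ puts $\alpha'$ before $\theta_p$ and $\theta_p$ before $\alpha$. So $Y(g)$ separates no pair. By Proposition \ref{sandwich},
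\[
|Y(g)|\le1+d(\theta_p),
\]
with strict inequality if some coordinate is constant on $Y(g)$. This proves the first inequality of the theorem. It also shows that this inequality is strict if a coordinate is constant on $Y(g)$ for even one $p$ and $g$.

Suppose that $w$ is maximally clustered. Then the $\II_p$ are the components of $\II(w)$. The restriction of $X(w)$ to $\II_p$ is connected and has no constant coordinate, so a spanning tree of it has at least $d(\theta_p)$ edges. It therefore has at least $1+d(\theta_p)$ members, and Corollary \ref{local} gives equality.

Suppose that $w$ is not maximally clustered. We shall find a triple $T=\{\alpha,\theta_p,\beta\}\in\II_p$, a $p$-early contractible triple $T'$ containing $\alpha$, and a root $\eta\in T'\setminus\{\alpha\}$ such that $\eta$ and $\beta$ lie on a $p$-early line.

\medskip
\noindent\textbf{Case 1:} some root $\alpha$ is highest in a contractible triple $T'$, and belongs to another contractible triple $T$ in which it is not highest.

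Write $T=\{\alpha,\theta_p,\beta\}$ and $T'=\{\gamma,\alpha,\delta\}$. Then $T'$ is $p$-early. Since $(\beta,\gamma+\delta)=-1$, some $\eta\in\{\gamma,\delta\}$ has $(\beta,\eta)<0$. If the line through $\beta$ and $\eta$ is contractible, its highest root is $\beta+\eta$, which is lower than $\theta_p=\beta+\gamma+\delta$.

\medskip
\noindent\textbf{Case 2:} there is no such root.

Then there are distinct contractible triples $T=\{\alpha,\theta_p,\beta\}$ and $T'=\{\alpha,\theta_q,\gamma\}$ with $q<p$, where $\theta_p=\alpha+\beta$ and $\theta_q=\alpha+\gamma$. If $(\beta,\gamma)>0$, take $\eta=\gamma$, noting that $\beta$ and $\gamma$ are both lower than $\theta_p$. Otherwise $(\beta,\theta_q)<0$, and we take $\eta=\theta_q$. The line through $\beta$ and $\theta_q$ is then not contractible, since otherwise $\theta_q$ would be a root as in Case 1.

\medskip
In either case, choose a root sequence in which $T'$ is consecutive. Since $\beta\notin T'$, we may arrange, by reversing $T'$ if necessary, that $\eta$ lies between $\alpha$ and $\beta$. Let $g\in X_{p-1}$ come from this sequence. Then $g$ determines the order of $\alpha$ and $\eta$, and that of $\eta$ and $\beta$. By transitivity it determines the order of $\alpha$ and $\beta$. So the coordinate $T$ is constant on $Y(g)$, and the inequality is strict.
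\end{proof}

For a maximally clustered element, the component $\II_p$ has $M(\II_p)=1$ and $R(\II_p)=d(\theta_p)$, because its triples meet only in $\theta_p$. So these elements also attain the first bound of Theorem \ref{binomial}.

We have not determined the best possible base in the bound $4^{R(w)}$. It is at least $2$, since a freely braided element of a simply laced group has $2^{R(w)}$ commutation classes. So does the longest element of type $A_3$, for which $N(w)=4$ and $R(w)=3$. We do not know whether $|\CC(w)|\le2^{R(w)}$ always holds. For the longest permutation of $n$ letters this inequality reads $|\CC(w)|\le2^{\binom{n-1}{2}}$, which is a strong form of a conjecture of Knuth \cite{Knu}.

\begin{thebibliography}{99}

\bibitem{BCDK} H.-J. Bandelt, V. Chepoi, A. Dress and J. Koolen, \emph{Combinatorics of lopsided sets}, European J. Combin. \textbf{27} (2006), 669--689.

\bibitem{BCL} S. Billey, H. Chau and K. Liu, \emph{Affine higher Bruhat orders}, arXiv:2610.31795.

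\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, New York, 2005.

\bibitem{BR} B. Bollob\'as and A.J. Radcliffe, \emph{Defect Sauer results}, J. Combin. Theory Ser. A \textbf{72} (1995), 189--208.

\bibitem{Den} H. Denoncourt, \emph{Some combinatorial models for reduced expressions in Coxeter groups}, Ph.D. thesis, University of Colorado, 2009; arXiv:1104.3533.

\bibitem{Dy1} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem{Dy2} M. Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. \textbf{71} (2019), 299--336.

\bibitem{FW} S. Felsner and H. Weil, \emph{Sweeps, arrangements and signotopes}, Discrete Appl. Math. \textbf{109} (2001), 67--94.

\bibitem{GL1} R.M. Green and J. Losonczy, \emph{Freely braided elements in Coxeter groups}, Ann. Comb. \textbf{6} (2002), 337--348.

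\bibitem{GL2} R.M. Green and J. Losonczy, \emph{Freely braided elements in Coxeter groups, II}, Adv. in Appl. Math. \textbf{33} (2004), 26--39.

\bibitem{KSYM} J. Kawahara, T. Saitoh, R. Yoshinaka and S. Minato, \emph{Counting primitive sorting networks by $\pi$DDs}, technical report, Hokkaido University, 2011; see also OEIS sequence A006245.

\bibitem{Knu} D.E. Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, Berlin, 1992.

\bibitem{Los} J. Losonczy, \emph{Maximally clustered elements and Schubert varieties}, Ann. Comb. \textbf{11} (2007), 195--212.

\bibitem{Meng} D. Meng, \emph{Reduced decompositions and commutation classes}, arXiv:1009.0886.

\bibitem{Sam} M.J. Samuel, \emph{Word posets, with applications to Coxeter groups}, Proceedings of WORDS 2011; arXiv:1108.3638.

\bibitem{Zie} G.M. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology \textbf{32} (1993), 259--279.

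\end{thebibliography}

\end{document}
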